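\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kt}{\rangle}
\newcommand{\br}{\langle}
\newcommand{\cbr}{(\!(}
\newcommand{\ckt}{)\!)}
\newcommand{\tH}{\tilde{\mathcal H}}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{Invariant Inner Products for Klein-Gordon Type Evolution Equations from the Orthogonality of Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mostafazadeh's classification of the invariant positive-definite inner products on the solution space of $\ddot\psi+D\psi=0$. An inner product is invariant exactly when modes of different frequency are orthogonal, and the general formula follows from this by one substitution. The proof needs no pseudo-Hermitian operators and solves no operator equation. It allows degenerate eigenvalues and unbounded metrics. We also treat time-dependent $D$, extend the result to arbitrary positive spectrum, and recover the Lorentz-invariant inner products for free Klein-Gordon fields.
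\end{abstract}

\section{Introduction}

The usual conserved inner product of Klein-Gordon fields is indefinite, so it does not define probabilities. The Wheeler-DeWitt equation of quantum cosmology inherits this defect \cite{dewitt}. For free fields, Woodard \cite{woodard} and Halliwell and Ortiz \cite{ho} obtained a positive-definite substitute, which amounts to reversing the sign of the negative-frequency contribution.

The problem of finding all the substitutes was solved by Mostafazadeh \cite{cqg}. He considered the equation
\begin{equation}
\ddot\psi+D\psi=0,
\label{eq}
\end{equation}
where $D$ is a time-independent Hermitian operator with a positive discrete spectrum in a Hilbert space $\tH$. His main result, Theorem~VI of \cite{cqg}, identifies the invariant positive-definite inner products with the expressions
\begin{equation}
\begin{split}
\cbr\psi_1,\psi_2\ckt=\frac12\Big[&\br\psi_1|L_+\psi_2\kt+\br\dot\psi_1|L_+D^{-1}\dot\psi_2\kt\\
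&+i\big(\br\psi_1|L_-D^{-1/2}\dot\psi_2\kt-\br\dot\psi_1|L_-D^{-1/2}\psi_2\kt\big)\Big],
\end{split}
\label{main}
\end{equation}
where $A_\pm:=L_+\pm L_-$ are positive operators commuting with $D$.

The proof in \cite{cqg} converts (\ref{eq}) into a two-component Schr\"odinger equation whose non-Hermitian Hamiltonian contains an auxiliary parameter. It diagonalizes this Hamiltonian and its adjoint, invokes the classification of metric operators from \cite{p4,p8}, and ends with a long matrix calculation in which the parameter drops out. The later accounts \cite{ap,review} use the same framework. Semor\'adov\'a \cite[Sec.~3.2]{sem} found a shorter route for a finite-dimensional discretization with real matrices. She writes the pseudo-Hermiticity condition in block form, solves the resulting matrix equations, and then imposes positivity. Tegmark and Yeh \cite{ty} had treated the related problem of stationary covariance matrices for coupled oscillators.

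Our aim is to show that both calculations can be avoided by working with the solutions themselves. The ingredients are old. The first is the orthogonality of eigenvectors of a unitary operator that have different eigenvalues, which is also implicit in the biorthonormal systems of \cite{p4,p8}. The second is the splitting of a field into its two frequency parts \cite{foldy}. Mostafazadeh and Zamani \cite{mz} used this splitting to rewrite the Lorentz-invariant members of the family (\ref{main}), taking the classification as known. Here the two ingredients prove the classification.

Section~2 fixes the definitions. Section~3 contains the whole proof of the theorem and of its time-dependent version. The next two sections are supplements: Section~4 removes the discreteness assumption, and Section~5 treats the free Klein-Gordon equation. Section~6 concludes.

\section{Modes and Invariant Inner Products}

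Inner products are antilinear in their first argument. Let $D$ be self-adjoint with a positive discrete spectrum. Thus $\tH$ is the orthogonal sum of the finite-dimensional eigenspaces $\E_n$ of $D$, with distinct eigenvalues $\omega_n^2$ and $\omega_n>0$. The nondegenerate case is $\dim\E_n=1$.

Operators are defined on the linear span $\E$ of the $\E_n$ and need not be bounded. A Hermitian operator $A$ is {\em positive} if $\br u|Au\kt>0$ for $u\ne0$. An operator commutes with $D$ precisely when it maps each $\E_n$ into itself, and it then commutes with every power of $D$.

A {\em mode of frequency} $\nu=\pm\omega_n$ is a solution $e^{-i\nu t}u$ with {\em amplitude} $u\in\E_n$. These modes form a copy $\V_\nu$ of $\E_n$. The projection of any solution of (\ref{eq}) onto $\E_n$ obeys $\ddot x+\omega_n^2x=0$, so it is uniquely a sum of two modes, of frequencies $\pm\omega_n$. In particular, the solutions with initial data in $\E$ form the algebraic direct sum
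\[
\V=\bigoplus_\nu\V_\nu .
\]
Let $\psi^+$ and $\psi^-$ be the sums of the positive- and negative-frequency modes of $\psi\in\V$. Since $iD^{-1/2}\partial_t$ multiplies a mode by the sign of its frequency,
\begin{equation}
\psi^\pm=\tfrac12\big(\psi\pm iD^{-1/2}\dot\psi\big).
\label{pm}
\end{equation}

An inner product of two solutions is a fixed sesquilinear function of their initial data. It is {\em invariant} if this function takes the same value on their data at every other time. In terms of the time translations $(T_s\psi)(t):=\psi(t+s)$, this reads
\begin{equation}
\cbr T_s\psi_1,T_s\psi_2\ckt=\cbr\psi_1,\psi_2\ckt\qquad\text{for all }s\in\R.
\label{inv}
\end{equation}
This is the meaning of invariance in Theorem~VI of \cite{cqg}, where the metric operator is time-independent.

Domains are left unspecified in \cite{cqg}. We classify the inner products on $\V$, with no continuity assumption, and obtain the Hilbert space by completion. The remarks after Theorem~I show that this also covers infinite superpositions of modes.

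\section{Klein-Gordon Type Evolution Equations}

Time translation multiplies a mode of frequency $\nu$ by $e^{-i\nu s}$. For modes $\psi_1,\psi_2$ of frequencies $\nu_1,\nu_2$, condition (\ref{inv}) therefore becomes
\begin{equation}
e^{i(\nu_1-\nu_2)s}\,\cbr\psi_1,\psi_2\ckt=\cbr\psi_1,\psi_2\ckt\qquad\text{for all }s\in\R.
\label{phase}
\end{equation}
This identity gives the classification.

\begin{itemize}
\item[] {\bf Theorem~I} (Theorem~VI of \cite{cqg}){\bf :} Let $D$ be time-independent and have a positive, discrete, possibly degenerate spectrum. The invariant positive-definite inner products on the solution space $\V$ of (\ref{eq}) are exactly the expressions (\ref{main}), where $L_\pm$ are Hermitian and $A_\pm=L_+\pm L_-$ are positive operators commuting with $D$.

\item[] {\bf Proof:} The modes span $\V$. By (\ref{phase}), an inner product is thus invariant if and only if the spaces $\V_\nu$ are mutually orthogonal. Choosing an invariant inner product is therefore the same as choosing an arbitrary inner product on each $\V_{\pm\omega_n}\cong\E_n$, that is, a positive matrix $A_{\pm,n}$ on $\E_n$. The direct sums $A_\pm:=\bigoplus_nA_{\pm,n}$ range over all pairs of positive operators commuting with $D$, and the inner product is
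\begin{equation}
\cbr\psi_1,\psi_2\ckt=\br\psi_1^+|A_+\psi_2^+\kt+\br\psi_1^-|A_-\psi_2^-\kt.
\label{diag}
\end{equation}
By (\ref{pm}), the two terms on the right are
\[
\begin{split}
\frac14\Big[&\br\psi_1|A_\pm\psi_2\kt+\br\dot\psi_1|A_\pm D^{-1}\dot\psi_2\kt\\
&\pm i\big(\br\psi_1|A_\pm D^{-1/2}\dot\psi_2\kt-\br\dot\psi_1|A_\pm D^{-1/2}\psi_2\kt\big)\Big].
\end{split}
\]
Their sum is (\ref{main}) with $L_\pm=\frac12(A_+\pm A_-)$.~~~$\square$
\end{itemize}

Two remarks concern invariant inner products given on a space of solutions ${\mathcal S}$ that is larger than $\V$.
\begin{enumerate}
\item Suppose the inner product comes from a bounded metric operator on the space $\tH\oplus\tH$ of initial data. Since $\E\oplus\E$ is dense in that space, (\ref{main}) extends to all initial data by continuity.

\item Suppose instead that ${\mathcal S}$ is complete and that each amplitude $u_\nu(\psi)$ depends continuously on $\psi\in{\mathcal S}$. Then $\V$ is automatically dense. Indeed, for $w\in\E_n$ and $\nu=\pm\omega_n$, the Riesz lemma gives $k\in{\mathcal S}$ with $\br w|u_\nu(\psi)\kt=\cbr k,\psi\ckt$ for all $\psi$. From $u_\nu(T_s\psi)=e^{-i\nu s}u_\nu(\psi)$ and (\ref{inv}) we get $T_sk=e^{-i\nu s}k$, so $k\in\V_\nu$. All the amplitudes of a solution orthogonal to $\V$ therefore vanish, and so does the solution. Hence ${\mathcal S}$ is the orthogonal Hilbert sum of the $\V_\nu$, and (\ref{main}) holds on ${\mathcal S}$ as a convergent sum over the eigenspaces $\E_n$.
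\end{enumerate}

Next, let $D$ depend on time, with $D(t_0)$ as in Theorem~I. As in \cite{cqg}, we assume that the initial-value problem at $t_0$ is uniquely solvable. The metric may now depend explicitly on time, so any inner product of the data at $t_0$ can be carried along by the evolution and is then conserved. The selection rule of \cite{cqg} is that the initial Hamiltonian be Hermitian in the initial inner product. Equivalently, the initial inner product must be invariant for the {\em frozen equation} $\ddot\psi+D(t_0)\psi=0$.

\begin{itemize}
\item[] {\bf Theorem~II} (Theorem~VII of \cite{cqg}){\bf :} The positive-definite inner products on the solutions of $\ddot\psi+D(t)\psi=0$ that obey this rule are exactly the expressions (\ref{main}) evaluated at $t=t_0$, with $D=D(t_0)$. For constant $D$ they are the inner products of Theorem~I.

\item[] {\bf Proof:} Matching the data at $t_0$ identifies the solutions of the given equation with those of the frozen one. Apply Theorem~I to the latter.~~~$\square$
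\end{itemize}

\section{Operators with an Arbitrary Positive Spectrum}

Continuous spectra are handled in \cite{cqg} by formally replacing sums with integrals. For a proof we need a replacement for (\ref{phase}) that does not refer to modes. We obtain one by continuing to imaginary time. This use of the positivity of the frequency is standard; see for example Kay's uniqueness theorem for one-particle structures \cite{kay}.

Let $D$ be any self-adjoint operator with spectrum in $(0,\infty)$, so that $\Omega:=D^{1/2}\geq\mu$ for some $\mu>0$. Let $\K$ be the space of weak solutions
\[
\psi(t)=e^{-it\Omega}u^++e^{it\Omega}u^-,\qquad u^\pm\in\tH .
\]
It contains every solution with initial data in $\tH$, the vectors $u^\pm=\psi^\pm(0)$ being given by (\ref{pm}). We identify $\K$ with $\tH\oplus\tH$ through $(u^+,u^-)$. Then $T_s=e^{-is\Omega}\oplus e^{is\Omega}$ is unitary.

A {\em metric operator} is a positive self-adjoint operator $\eta$ in $\K$; neither $\eta$ nor $\eta^{-1}$ need be bounded. It defines the inner product $\br\eta^{1/2}\psi_1|\eta^{1/2}\psi_2\kt_\K$ on the domain of $\eta^{1/2}$, and is uniquely determined by it \cite[Thm.~VIII.15]{rs}. Invariance now includes invariance of this domain. We say that a self-adjoint operator $A$ commutes with $D$ if $e^{is\Omega}Ae^{-is\Omega}=A$ for all $s$. This agrees with the usual definition by commuting spectral projections \cite[Thm.~VIII.13]{rs}.

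\begin{itemize}
\item[] {\bf Theorem~III:} A metric operator $\eta$ defines an invariant inner product if and only if $\eta=A_+\oplus A_-$, where $A_\pm$ are positive self-adjoint operators commuting with $D$.

\item[] {\bf Proof:} Invariance means $T_s^\dagger\eta T_s=\eta$. For $\eta=A_+\oplus A_-$ this says exactly that $A_\pm$ commute with $D$. It remains to show that an invariant $\eta$ is block-diagonal.

The bounded Hermitian operator $B:=(1+\eta)^{-1}$ also satisfies $T_s^\dagger BT_s=B$, so its upper right block $C$ obeys $e^{is\Omega}Ce^{is\Omega}=C$. For $u,v\in\tH$, the function
\[
F(z):=\br u|e^{iz\Omega}Ce^{iz\Omega}v\kt
\]
is continuous for ${\rm Im}\,z\geq0$, analytic for ${\rm Im}\,z>0$, and constant on $\R$. Schwarz reflection applied to $F-F(0)$ shows that $F$ is constant. But $|F(iy)|\leq e^{-2\mu y}\|C\|\|u\|\|v\|\to0$ as $y\to\infty$. Hence $C=0$, and both $B$ and $\eta=B^{-1}-1$ are block-diagonal.~~~$\square$
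\end{itemize}

Thus (\ref{diag}) holds in the sense of quadratic forms. The substitution used for Theorem~I turns it into (\ref{main}) whenever $\psi_i$ and $D^{-1/2}\dot\psi_i$ lie in the domains of both $A_+$ and $A_-$.

\section{Klein-Gordon Equation}

Take $\tH=L^2(\R^3)$ and $D=-\nabla^2+\mu^2$ with $\mu>0$. Put $\omega:=(\vec k^{\,2}+\mu^2)^{1/2}$, let $d\sigma:=d^3k/\omega$ be the invariant measure on the mass shell, and write
\[
\psi^\pm(t,\vec x)=(2\pi)^{-3/2}\int f_\pm(\vec k)\,e^{\mp i(\omega t-\vec k\cdot\vec x)}\,d\sigma .
\]
Then $\|\psi^\pm\|^2=\int|f_\pm|^2\omega^{-1}d\sigma$, and a proper orthochronous Lorentz transformation $\Lambda$ acts by $f_\pm\mapsto f_\pm\circ\Lambda^{-1}$. Theorem~III gives the following result of \cite[Sec.~6]{cqg}.

\begin{itemize}
\item[] {\bf Theorem~IV:} Up to a positive factor, the inner products of Theorem~III that are also Lorentz-invariant are those with $A_\pm=(1\pm a)D^{1/2}/\mu$ and $-1<a<1$, namely
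\[
\frac1{2\mu}\Big[\br\psi_1|D^{1/2}\psi_2\kt+\br\dot\psi_1|D^{-1/2}\dot\psi_2\kt
+ia\big(\br\psi_1|\dot\psi_2\kt-\br\dot\psi_1|\psi_2\kt\big)\Big].
\]

\item[] {\bf Proof:} The Lorentz conjugates of the time translations generate all spacetime translations. For a Lorentz-invariant inner product, $A_\pm$ therefore commute with the spatial translations, so they act as multiplication by positive measurable functions $\alpha_\pm(\vec k)$. Hence
\[
\cbr\psi,\psi\ckt=\sum_\pm\int|f_\pm|^2g_\pm\,d\sigma,\qquad g_\pm:=\alpha_\pm/\omega .
\]
This is Lorentz-invariant if and only if, for each $\Lambda$, $g_\pm\circ\Lambda=g_\pm$ almost everywhere. Constants satisfy this condition. Conversely, if it holds, Fubini's theorem gives a point $p$ of the mass shell with $g_\pm(\Lambda p)=g_\pm(p)$ for almost all $\Lambda$. The map $\Lambda\mapsto\Lambda p$ sends Haar measure to a multiple of $\sigma$, so $g_\pm$ are almost everywhere constant. After rescaling we may write $g_\pm=(1\pm a)/\mu$, and positivity is $|a|<1$.~~~$\square$
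\end{itemize}

\section{Conclusion}

The classification (\ref{main}) rests on two facts.
\begin{enumerate}
\item Invariance is equivalent to the orthogonality of modes of different frequency. This replaces the two-component Hamiltonian, its biorthonormal system, and the classification of metric operators used in \cite{cqg}.
\item The four terms of (\ref{main}) are the expansion of the two terms of (\ref{diag}). This replaces the matrix calculation.
\end{enumerate}

We close with two remarks.
\begin{itemize}
\item[--] Each step in the proof of Theorem~I is an equivalence, so existence, positivity, and completeness of the family are obtained together. In contrast to the finite-dimensional block method of \cite{sem}, there are no matrix equations to solve and no positivity conditions to work out afterwards.
\item[--] The operators $A_\pm$ have a direct meaning: they represent the restrictions of the inner product to the solutions of positive and negative frequency. In particular, they are unique. If $D$ has degenerate eigenvalues, they need not commute with each other.
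\end{itemize}

\end{document}
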